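\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\one}{\mathbf 1}
\newcommand{\z}{\mathbf z}
\newcommand{\y}{\mathbf y}
\newcommand{\w}{\mathbf w}
\newcommand{\e}{\mathbf e}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\tr}{\operatorname{tr}}

\title{Equality and stability in the edge-localized Bollob\'as--Nikiforov
inequality, and a counterexample to the Elphick--Linz--Wocjan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a non-complete graph with $m$ edges, clique number $\omega$ and
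adjacency eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and let $c(e)$ be the
order of a largest clique through the edge $e$. Shaik proved the edge-localized
Bollob\'as--Nikiforov inequality
$\lambda_1^2+\lambda_2^2\le2\sum_e(1-1/c(e))$, and Zhang and Yuan determined
the graphs for which it is tight. We strengthen their theorem in two ways.
We find all cases of equality for arbitrary nonnegative edge weights, and we
prove that a graph within $o(m)$ of equality is within $o(m)$ edges of an
extremal graph, with no restriction on its density or clique number.
Elphick, Linz and Wocjan conjectured that the Bollob\'as--Nikiforov bound
$2(1-1/\omega)m$ holds even for the $\omega$ largest positive eigenvalues.
We disprove this conjecture for every sufficiently large $\omega$, using a
number of eigenvalues that does not depend on $\omega$.
\end{abstract}

\section{Introduction}

For a finite simple graph $G$, we write $A=A(G)$ for the adjacency matrix,
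$e(G)$ for the number of edges, and $\omega(G)$ and $\chi(G)$ for the clique
number and the chromatic number. The symbols $\one$ and $J$ stand for the
all-ones vector and matrix. Matrices carry the Frobenius inner product
$\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and $\circ$ is the entrywise
product. Put $x^\pm=\max\{\pm x,0\}$. If $B$ is real symmetric with eigenvalues
$\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenvectors $\mathbf u_i$, let
\[
\Phi_k(B)=\sum_{i\le k}(\lambda_i^+)^2,\qquad
P_k(B)=\sum_{i\le k}\lambda_i^+\mathbf u_i\mathbf u_i^T .
\]
We abbreviate $\Phi_k(A(G))$ to $\Phi_k(G)$. If $G$ is not complete, then
$\Phi_2(G)=\lambda_1^2(G)+\lambda_2^2(G)$.

For an edge $ij$, let $c_G(ij)$ be the order of a largest clique containing it,
and let $q_{ij}=1-1/c_G(ij)$. The matrix $W=W(G)$ has entries $W_{ij}=1/q_{ij}$
on edges and $0$ elsewhere. A \emph{weight matrix} is a symmetric nonnegative
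matrix $B=(b_{ij})$ with zero diagonal. Its graph $G_B$ has the edges $ij$ with
$b_{ij}>0$. We set
\[
R(B)=\sum_{(i,j):\,b_{ij}>0}q_{ij}b_{ij}^2,\qquad R(G)=R(A(G)),
\]
where the sum is over ordered pairs and $q_{ij}$ is computed in $G_B$.

Nikiforov \cite{Nik} showed in 2002 that $\lambda_1^2(G)\le2(1-1/\omega(G))e(G)$.
Five years later, Bollob\'as and Nikiforov \cite{BN} conjectured the stronger
bound
\begin{equation}\label{eq:BN}
\Phi_2(G)\le2\left(1-\frac1{\omega(G)}\right)e(G).
\end{equation}
The triangle-free case is due to Lin, Ning and Wu \cite{LNW}, and the regular
case to Zhang \cite{Zha}. The whole conjecture was proved in 2026 by Coutinho,
Liu, Spier, Tang and Zhang \cite{CLSTZ}.

Following the local Tur\'an theorems of Brada\v c \cite{Bra} and of Malec and
Tompkins \cite{MT}, Liu and Ning \cite{LN} proved $\lambda_1^2(G)\le R(G)$, and
later a weighted form of it \cite{LN2}. Kannan, Kumar and Pragada \cite{KKP}
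conjectured that $\Phi_2(G)\le R(G)$. Shaik confirmed this with weights.

\begin{theorem}[\cite{Sha}; see {\cite[Theorem 1.3]{ZY}}]\label{thm:shaik}
Every weight matrix $B$ satisfies $\Phi_2(B)\le R(B)$.
\end{theorem}

Let $\mathcal E$ be the class of graphs which, apart from isolated vertices,
are either
\begin{enumerate}[label=(\roman*)]
\item a blow-up of $P_4$ or $P_5$ (vertices are replaced by nonempty
independent sets), or
\item a disjoint union of at most two graphs, each of which is complete
bipartite or regular complete multipartite.
\end{enumerate}
Zhang and Yuan settled the unweighted equality problem.

\begin{theorem}[{\cite[Theorem 2.7]{ZY}}]\label{thm:ZY}
A graph $G$ satisfies $\Phi_2(G)=R(G)$ if and only if $G\in\mathcal E$.
\end{theorem}

Two further problems are listed as open by Giacomelli \cite{Gia}. One is to
prove a stability theorem for \eqref{eq:BN}. For $\lambda_1$ alone and a fixed
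forbidden subgraph, such a theorem was obtained by Li, Liu and Zhang
\cite{LLZ}. The other is the following extension of \eqref{eq:BN}.

\begin{conjecture}[Elphick, Linz and Wocjan \cite{ELW}]\label{conj:ELW}
Every graph $G$ with at least one edge and clique number $\omega$ satisfies
$\Phi_\omega(G)\le2(1-1/\omega)e(G)$.
\end{conjecture}

Kumar and Pragada \cite{KP} proved it for graphs with few triangles. A
companion conjecture from \cite{ELW}, with the order in place of the number of
edges, was recently proved by Liu, Tang and Zhang \cite{LTZ}.

We prove three results. Theorem~\ref{thm:weighted} determines all weight
matrices with $\Phi_2(B)=R(B)$. Theorem~\ref{thm:stability} shows that every
graph with $\Phi_2(G)\ge R(G)-o(e(G))$ differs from a member of $\mathcal E$ in
$o(e(G))$ edges, uniformly in the clique number. Theorem~\ref{thm:ZY}, which we
do not use, is the case of zero error, and stability for \eqref{eq:BN} follows
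in Corollary~\ref{cor:BN}. Finally, Theorem~\ref{thm:ELW} disproves
Conjecture~\ref{conj:ELW}. The stability proof uses compactness and gives no
explicit rate.

\section{Characterization of equality and near equality}

We use two standard facts. First,
\begin{equation}\label{eq:var}
\|B\|^2-\Phi_k(B)=\min\{\|B-X\|^2: X\succeq0,\ \operatorname{rank}X\le k\}.
\end{equation}
The minimum is attained at $X=P_k(B)$, and this matrix satisfies $BX=XB=X^2$.
Second, $|\Phi_k(B)^{1/2}-\Phi_k(B')^{1/2}|\le\|B-B'\|$, by the
Hoffman--Wielandt inequality.

The next inequality is the localized Motzkin--Straus inequality
\cite[Claim 3.3]{LN}. Its equality case is \cite[Lemma 3.3]{ZY}, and we include
a short proof of that part.

\begin{lemma}\label{lem:MS}
If $\y\ge0$, then $\y^T(J-W)\y\ge0$. If equality holds and $\y\ne0$, then the
support $S$ of $\y$ induces a complete $\ell$-partite graph with $\ell\ge2$, and
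every edge $e$ inside $S$ has $c_G(e)=\ell$.
\end{lemma}

\begin{proof}[Proof of the equality case]
The form $J-W$, restricted to $\mathbb R^S$, has a local minimum at $\y$, so it
is positive semidefinite. Its matrix is thus the Gram matrix of unit vectors,
two of which coincide exactly when the vertices are nonadjacent. Hence $G[S]$
is complete $\ell$-partite, and $\ell\ge2$ because $\y^TW\y>0$. If $\sigma_a$
is the sum of $\y$ over the $a$th part, then
\[
(\one^T\y)^2=\y^TW\y\le\frac{\ell}{\ell-1}\sum_{a\ne b}\sigma_a\sigma_b
\le(\one^T\y)^2 .
\]
Equality forces $c_G(e)=\ell$ inside $S$.
\end{proof}

\begin{lemma}[\cite{LNW}]\label{lem:LNW}
A connected triangle-free graph $G$ with $\Phi_2(G)=e(G)>0$ is a blow-up of
$P_2$, $P_4$ or $P_5$.
\end{lemma}

Perturbing the weights in Theorem~\ref{thm:shaik} controls $P_k(B)$ on edges.

\begin{lemma}\label{lem:first}
Let $B$ be a weight matrix, $k\in\{1,2\}$, $X=(x_{ij})=P_k(B)$ and $0<\tau<1$.
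Then
\[
\sum_{(i,j):\,b_{ij}>0}b_{ij}\,|x_{ij}-q_{ij}b_{ij}|
\le\frac{R(B)-\Phi_k(B)}{2\tau}+\frac\tau2\|B\|^2 .
\]
In particular, if $\Phi_k(B)=R(B)$, then $x_{ij}=q_{ij}b_{ij}$ on every edge.
\end{lemma}

\begin{proof}
Let $s_{ij}$ be the sign of $x_{ij}-q_{ij}b_{ij}$ and put
$b'_{ij}=(1+\tau s_{ij})b_{ij}$. By \eqref{eq:var} and Theorem~\ref{thm:shaik},
\[
\Phi_k(B)+2\tau\sum s_{ij}b_{ij}x_{ij}=2\langle B',X\rangle-\|X\|^2\le R(B')
\le R(B)+2\tau\sum s_{ij}q_{ij}b_{ij}^2+\tau^2\|B\|^2 .
\]
Rearrange, and let $\tau\to0$ for the last assertion.
\end{proof}

Call a weight matrix $B$ \emph{$(r,d)$-balanced}, where $r\ge2$, if there are a
partition $V_1,\dots,V_r$ of the vertices and vectors $\w_i\in\mathbb R^d$ such
that
\begin{itemize}
\item $b_{ij}=\w_i^T\w_j$ if $i,j$ lie in different parts, and $b_{ij}=0$
otherwise;
\item the matrix $T=\sum_{i\in V_a}\w_i\w_i^T$ is the same for all $a$.
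\end{itemize}

\begin{lemma}\label{lem:balanced}
If $B$ is $(r,d)$-balanced with $d\le2$, then $B$ has rank at most $rd$ and at
most $d$ positive eigenvalues. Moreover, $\Phi_d(B)=R(B)$, and every edge of
$G_B$ lies in an $r$-clique.
\end{lemma}

\begin{proof}
Let $Z$ have rows $\w_i^T$, and obtain $Z_a$ from $Z$ by replacing the rows
outside $V_a$ by zero. Then $Z=\sum_aZ_a$ and $B=ZZ^T-\sum_aZ_aZ_a^T$, which
bounds the rank and the number of positive eigenvalues. Since $BZ=(r-1)ZT$ and
$Z^TZ=rT$, the positive eigenvalues of $B$ are those of $(r-1)T$. Also
$\|B\|^2=r(r-1)\|T\|^2$. Therefore $\Phi_d(B)=(1-1/r)\|B\|^2\ge R(B)$, and
Theorem~\ref{thm:shaik} forces equality.
\end{proof}

The converse rests on the following colouring result, proved in
Section~\ref{sec:colour}.

\begin{theorem}\label{thm:colour}
Let $B\ne0$ be a weight matrix such that $G=G_B$ is connected and
$\Phi_2(B)=R(B)$. Then $c_G(e)=\chi(G)$ for every edge $e$.
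\end{theorem}

\begin{theorem}\label{thm:weighted}
Let $B$ be a weight matrix without zero rows. Then $\Phi_2(B)=R(B)$ if and only
if one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G_B$ is connected and $B$ is $(r,2)$-balanced for some $r\ge2$;
\item $G_B$ has two components, whose weight matrices are $(r_1,1)$-balanced
and $(r_2,1)$-balanced for some $r_1,r_2\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:balanced}. Assume that equality holds.

\medskip\noindent\textbf{Case 1.} \textit{$G_B$ is connected.}

Take a proper colouring $V_1,\dots,V_r$ with $r=\chi(G_B)$, and put $q=1-1/r$.
Write $X=P_2(B)$ as the Gram matrix of vectors $\z_i\in\mathbb R^d$, where
$d=\operatorname{rank}X\le2$, and let $T_a=\sum_{i\in V_a}\z_i\z_i^T$. By
Theorem~\ref{thm:colour} and Lemma~\ref{lem:first}, $x_{ij}=qb_{ij}$ on edges.
As $\|X\|=\|\sum_aT_a\|$, we get
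\[
q\|X\|^2=q\langle B,X\rangle=\sum_{(i,j):\,b_{ij}>0}x_{ij}^2
\le\sum_{a\ne b}\langle T_a,T_b\rangle=\|X\|^2-\sum_a\|T_a\|^2\le q\|X\|^2 .
\]
So $x_{ij}=0$ for nonadjacent vertices of different colours, and all $T_a$ are
equal. The vectors $\z_i/\sqrt q$ show that $B$ is $(r,d)$-balanced.

\medskip\noindent\textbf{Case 2.} \textit{$G_B$ is disconnected.}

The weight matrices $B_s$ of the components satisfy
\begin{equation}\label{eq:components}
\Phi_2(B)\le\sum_s\Phi_2(B_s)\le\sum_sR(B_s)=R(B),
\end{equation}
and each has a positive eigenvalue. Equality in \eqref{eq:components} therefore
means that there are two components, each attaining equality and having exactly
one positive eigenvalue. Case 1 applies to each of them with $d=1$.
\end{proof}

For example, place the same two vectors, at a nonzero acute angle, in each of
$r\ge3$ parts. The resulting extremal matrix is connected, contains triangles
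and has two positive eigenvalues. By \cite[Theorem 2.6]{ZY}, no unweighted graph
does this.

Large cliques will turn into loops in a limit, so in the next lemma we allow
$b_{ii}>0$. A loop, or an edge lying in a clique with a looped vertex, is given
$c=\infty$ and $q=1$. Theorem~\ref{thm:shaik} remains true. Indeed, replace each
looped vertex by $t$ pairwise adjacent copies, and divide each weight by
$\sqrt t$ for each of its looped ends. As $t\to\infty$, the values of $\Phi_2$
and $R$ for these loopless matrices tend to those of $B$. Hence
Lemma~\ref{lem:first} and \eqref{eq:components} also remain true.

\begin{lemma}\label{lem:product}
Let $B\ne0$ be a connected weight matrix, possibly with loops, such that
$\Phi_2(B)=R(B)$. Suppose that there are $\beta_i>0$ with
$b_{ij}=\beta_i\beta_j$ whenever $b_{ij}>0$. Then one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G_B$ is a blow-up of $P_2$, $P_4$ or $P_5$, and it is complete bipartite
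if $\lambda_2(B)\le0$;
\item $G_B$ is complete $r$-partite with $r\ge3$, and $\sum\beta_i^2$ is the
same on every part;
\item $G_B$ is complete and every vertex has a loop.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $i$ has a loop, and let $U\ni i$ be its neighbourhood. Let
$X=P_2(B)$ and $\f=X\e_i$. By Lemma~\ref{lem:first}, $x_{ij}=b_{ij}$ for
$j\in U$. Then $(X^2)_{ii}=(BX)_{ii}$ gives $x_{ij}=0$ for $j\notin U$. By the
Cauchy--Schwarz inequality,
\[
\beta_i^2\sum_{j,l\in U,\ b_{jl}>0}\beta_j^2\beta_l^2=\f^TB\f=(X^3)_{ii}
\ge\frac{((X^2)_{ii})^2}{x_{ii}}=\beta_i^2\Bigl(\sum_{j\in U}\beta_j^2\Bigr)^2 .
\]
Thus $U$ is a clique of looped vertices. The same holds for the neighbourhood
of each vertex of $U$, and connectivity gives (c).

If there are no loops, then $B$ is $(r,2)$-balanced by
Theorem~\ref{thm:weighted}. Suppose that $r=2$. Then $A(G_B)$ is congruent to
$B$, so it has rank at most $4$ and a symmetric spectrum. Hence
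$\Phi_2(G_B)=e(G_B)$ and Lemma~\ref{lem:LNW} applies. If $\lambda_2(B)\le0$, the
rank is $2$ and $G_B$ is complete bipartite. This is (a).

Now let $r\ge3$, and put $\mathbf p_i=\w_i/\beta_i\ne0$ and
$\mathcal S_a=\{\mathbf p_i:i\in V_a\}$. Inner products of these vectors between
different parts are $0$ or $1$. Suppose that $T$ has rank two. Then
$\mathcal S_1$ contains a basis. If $\g,\mathbf h$ is the dual basis, then
$\mathcal S_a\subseteq\{\g,\mathbf h,\g+\mathbf h\}$ for $a\ge2$. The three
matrices $\g\g^T$, $\mathbf h\mathbf h^T$ and $(\g+\mathbf h)(\g+\mathbf h)^T$
are linearly independent, so $T$ determines which of these vectors occur. Thus
$\mathcal S_2=\dots=\mathcal S_r$, and by symmetry all $\mathcal S_a$ are equal.
This common set is then orthonormal and has two elements, so $G_B$ is
disconnected, a contradiction. Therefore $T$ has rank one, and we may regard the
$\mathbf p_i$ as nonzero scalars $p_i$. Now $p_ip_j=1$ between different parts,
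and $r\ge3$ gives $p_i^2=1$. This is (b).
\end{proof}

From here until the end of Section~\ref{sec:rank}, asymptotic notation refers to
a sequence of graphs whose index is suppressed. The second key result is proved
in that section.

\begin{theorem}\label{thm:rank}
Let $k\in\{0,1,2\}$. Consider a sequence of graphs $G$ and numbers $m>0$ with
$e(G)\le m$ and $\Phi_k(G)\ge R(G)-o(m)$. Along some subsequence, $A(G)$ is at
distance $o(\sqrt m)$ from a matrix of bounded rank.
\end{theorem}

To round such an approximation we use the idea of volume sampling \cite{DRVW}.

\begin{lemma}\label{lem:round}
Suppose that $\|A(G)-N\|^2\le\delta$ for a matrix $N$ of rank at most $h$. Then
$V(G)$ has a partition into at most $4^h$ classes such that $A(G)$ differs in at
most $((h+1)!)^2\delta$ entries from a symmetric $0$--$1$ matrix that is
constant on each block of the partition.
\end{lemma}

\begin{proof}
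We may assume that $1\le h\le\operatorname{rank}A$, by decreasing $h$ if
necessary; the case $h=0$ is trivial. Let $s_j$ be the sum of the squares of the
$j\times j$ minors of $A$. By the Cauchy--Binet formula, $s_j$ is the $j$th
elementary symmetric function of the squared singular values. All but the $h$
largest of these sum to at most $\delta$, so $s_{h+1}\le\delta s_h$.

Minors are integers. Hence at most $\delta s_h$ submatrices of order $h+1$ are
nonsingular, while at least $s_h/(h!)^2$ submatrices of order $h$ are. By
averaging, some nonsingular $A[I,I']$ of order $h$ has at most
$((h+1)!)^2\delta$ nonsingular extensions by a row $i$ and a column $j$. For
every other pair $(i,j)$,
\[
a_{ij}=A[i,I']\,A[I,I']^{-1}A[I,j].
\]
Classify the vertices by their neighbourhoods in $I\cup I'$. The right side is
constant on each block. Give each block its majority value, choosing $0$ in a
tie.
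\end{proof}

\begin{theorem}\label{thm:stability}
For every $\eta>0$ there is an $\varepsilon>0$ with the following property. If a
graph $G$ with $m$ edges satisfies
\[
\Phi_2(G)\ge R(G)-\varepsilon m,
\]
then $G$ can be changed into a member of $\mathcal E$ by adding and deleting at
most $\eta m$ edges.
\end{theorem}

\begin{proof}
Take any sequence of graphs with $m=e(G)\ge1$ and $\Phi_2(G)\ge R(G)-o(m)$. It
suffices to find a subsequence at edit distance $o(m)$ from $\mathcal E$.

By Theorem~\ref{thm:rank} and Lemma~\ref{lem:round}, we may assume that $V(G)$
has a partition into a fixed number of classes $V_a$, of sizes $n_a$, and that
$A$ differs in $o(m)$ entries from a block matrix with a fixed $0$--$1$ pattern
$(h_{ab})$. If $h_{ab}=1$, then $n_an_b=O(m)$. So we may assume that
\[
b_{ab}=\lim h_{ab}\sqrt{n_an_b/m}
\]
exists for all $a,b$. Let $B=(b_{ab})$, with its zero rows and columns removed,
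and let $H=G_B$, which may have loops. Then $G$ differs in $o(m)$ edges from the
graph $\widehat H$ obtained by blowing up $H$ to the classes $V_a$, where looped
classes become cliques and the remaining vertices are isolated. In particular,
$B\ne0$ and $\Phi_2(G)/m\to\Phi_2(B)$.

Let $ab$ be an edge or loop of $H$, and let $t$ be an integer with
$2\le t\le c_H(ab)$. Choose $t$ classes, starting with $a,b$, that are pairwise
adjacent in $H$; looped classes may be repeated. Independent random vertices of
these classes form a $t$-clique of $G$ with probability $1-o(1)$, since each
block involved has $\Theta(m)$ entries. Thus all but $o(m)$ pairs in
$V_a\times V_b$ are edges with $c_G\ge t$. It follows that
$R(B)\le\liminf R(G)/m\le\Phi_2(B)$, and equality holds.

By \eqref{eq:components}, either $H$ is connected, or it has two components that
each attain equality and have one positive eigenvalue. On each component the
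weights have the form $\beta_a\beta_b$. If the component has an odd closed walk,
take $\beta_a^2=\lim n_a/\sqrt m$. If it is bipartite, fix a vertex $v$ in it,
and take $\beta_a^2=\lim n_a/n_v$ on the side of $v$ and
$\beta_a^2=\lim n_an_v/m$ on the other side. These limits exist and are positive
because the component is connected.

Now apply Lemma~\ref{lem:product} to each component. In case (b), the
corresponding component of $\widehat H$ is complete $r$-partite, with all parts
of size $(\sigma+o(1))\sqrt m$ for one $\sigma>0$. Isolating $o(\sqrt m)$ of its
vertices makes it regular and removes $o(m)$ edges. In cases (a) and (c) no
change is needed. The resulting graph belongs to $\mathcal E$.
\end{proof}

If $\Phi_2(G)=R(G)$, we may take $\eta<1/m$ and conclude that
$G\in\mathcal E$. This is the substantial direction of Theorem~\ref{thm:ZY}. We
also obtain stability for the original inequality.

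\begin{corollary}\label{cor:BN}
For all $r\ge2$ and $\eta>0$ there is an $\varepsilon>0$ such that every
$K_{r+1}$-free graph with $m$ edges and $\Phi_2(G)\ge2(1-1/r-\varepsilon)m$
differs in at most $\eta m$ edges from a graph $H\in\mathcal E$ whose nontrivial
components all have chromatic number $r$. For $r\ge3$, these components are at
most two regular complete $r$-partite graphs.
\end{corollary}

\begin{proof}
Consider a sequence with $\varepsilon\to0$. Since $R(G)\le2(1-1/r)m$,
Theorem~\ref{thm:stability} gives $H\in\mathcal E$ at distance $o(m)$ from $G$.
A component of $H$ with more than $r$ parts is edge-transitive and contains
$K_{r+1}$. Averaging over its copies of $K_{r+1}$ shows that $G$ misses at least
a $1/\binom{r+1}2$ fraction of its edges. So it has $o(m)$ edges, which we
delete. Now $R(H)\ge\Phi_2(H)\ge2(1-1/r)e(H)-o(m)$. Hence the components of
chromatic number less than $r$ also have $o(m)$ edges, and we delete these too.
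\end{proof}

We do not know whether $\varepsilon$ can be taken proportional to $\eta^2$ in
Theorem~\ref{thm:stability}.

\section{Proof of Theorem \ref{thm:colour}}\label{sec:colour}

The matrix $M$ below, and the fact that it is a sum of matrices $\y\y^T$ with
$\y\ge0$, are due to Coutinho, Liu, Spier, Tang and Zhang \cite{CLSTZ}. Applying
the equality case of Lemma~\ref{lem:MS} to the factors is the approach of
\cite{ZY}. We need to know the supports of particular factors, so we carry out a
factorization explicitly.

\begin{proof}[Proof of Theorem \ref{thm:colour}]
Let $X=P_2(B)$. The Perron vector of $B$ is positive, so $X$ is the Gram matrix
of vectors $\z_i=\rho_i(\cos\theta_i,\sin\theta_i)^T$ with $\rho_i>0$ and, after
relabelling, $0<\theta_1\le\dots\le\theta_n<\pi$. By Lemma~\ref{lem:first},
$B=W\circ X$ and $x_{ij}>0$ on edges. Since $\langle B,X\rangle=\|X\|^2$,
\begin{equation}\label{eq:zero}
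\langle J-W,X\circ X\rangle=0 .
\end{equation}
It is enough to find an $r$ such that $c_G(e)=r$ for all $e$ and $G$ is
$r$-colourable.

\medskip\noindent\textbf{Case 1.} \textit{$x_{1n}\ge0$.}

After a rotation, $\z_i=(a_i,b_i)^T\ge0$ for all $i$. Then
$x_{ij}^2=a_i^2a_j^2+b_i^2b_j^2+2(a_ib_i)(a_jb_j)$. By \eqref{eq:zero}, each of
the vectors $(a_i^2)$, $(b_i^2)$ and $(a_ib_i)$ gives equality in
Lemma~\ref{lem:MS}. Their supports are sets $S$, $S'$ and $S\cap S'$, and every
edge lies in $S$ or in $S'$.

If $S\cap S'=\varnothing$, connectivity shows that $S$ or $S'$ is all of $V(G)$,
and Lemma~\ref{lem:MS} finishes the proof. Otherwise $G[S\cap S']$ is complete
$r$-partite for some $r\ge2$, with $c_G=r$ on its edges. By the same lemma,
$G[S]$ and $G[S']$ are then complete $r$-partite with $c_G=r$ on their edges.
Their $r$-colourings can be made to agree on $S\cap S'$, and together they
colour $G$.

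\medskip\noindent\textbf{Case 2.} \textit{$x_{1n}<0$.}

Partition $V(G)$ into the initial segment $V_-=\{i:x_{in}<0\}$, the final
segment $V_+=\{j:x_{1j}<0\}$, and the remaining set $V_0$. For $i\in V_-$, let
$U_i=\{j\ge i:x_{ij}>0\}$. Call a vertex set \emph{tight} if it induces a
complete multipartite graph (possibly edgeless) on whose edges $c_G$ is
constant.

\begin{claim}\label{cl:factor}
The sets $V_-$ and $V_+$ are independent. The set $V_0$ and the sets $U_i$,
$i\in V_-$, are tight.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:factor}]
Insert into the ordered list three auxiliary unit vectors with distinct angles.
Choose these angles less than $\pi/2$, but greater than $\theta_n-\pi/2$ and
than every $\theta_i<\pi/2$. The auxiliary vectors have positive inner product
with all the vectors. For the enlarged list, put
\[
\nu_{ij}=(x_{ij}^-)^2,\qquad d_i=\sum_j\nu_{ij},\qquad K_{ij}=(x_{ij}^+)^2,
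\]
\[
M=X\circ X+\sum_{i<j}\nu_{ij}(\e_i-\e_j)(\e_i-\e_j)^T
=K+\operatorname{diag}(d_i)\succeq0 .
\]
Let $I$ be the initial segment of indices with angle less than $\pi/2$. It
contains $V_-$ and the auxiliary indices. Perform symmetric Gaussian elimination
on the indices of $I$ in order, skipping zero pivots (their rows vanish). This
gives
\[
M=\sum_{i\in I}\y_i\y_i^T+L,
\]
where $L$ vanishes on the rows in $I$, and $\y_i=0$ for a skipped pivot. For any
other pivot $i$, let $S$ be the set of pivots used before it. Then $\y_i(j)=0$
for $j<i$, and $\y_i(j)$ is a positive multiple of
$\det M[S\cup\{i\},S\cup\{j\}]$ for $j\ge i$.

For $i\in I$ and any $j$, we have
\[
K_{ij}=(\rho_i\cos\theta_i)^2(\rho_j\sin\theta_j)^2
\bigl((\tan\theta_i+\cot\theta_j)^+\bigr)^2 .
\]
The kernel $((s-t)^+)^2$ is totally nonnegative \cite{Kar}: its minors with
increasing $s$ and increasing $t$ are nonnegative. (It is twice the threefold
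composition of the kernel $\one_{s>t}$, whose minors are $0$ or $1$.) Both
$\tan\theta_i$ and $-\cot\theta_j$ increase with the angle, so all minors of $K$
with rows in $I$ are nonnegative. Expanding in the diagonal terms $d_s$ gives
\begin{equation}\label{eq:minor}
\det M[S\cup\{i\},S\cup\{j\}]\ge K_{ij}\prod_{s\in S}d_s\ge0\qquad(j\ge i).
\end{equation}
Hence every $\y_i$ is nonnegative.

Note that $d_s>0$ for $s\in V_-$. Suppose that $i\in V_-$, or that $i$ is the
first index after $V_-$. Then \eqref{eq:minor} shows that $i$ is not skipped,
and that $\y_i(j)>0$ whenever $j\ge i$ and $x_{ij}>0$. In the first case the
support of $\y_i$ contains $U_i$. In the second it contains $V_0$, because the
angles of $i$ and of all vertices of $V_0$ lie in the interval
$[\theta_n-\pi/2,\theta_1+\pi/2]$, whose length is less than $\pi/2$.

We next compute $L$. The value $\f^TL\f$ is the minimum of
\[
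\g^TM\g=\Bigl\|\sum_ig_i\z_i\z_i^T\Bigr\|^2+\sum_{i<j}\nu_{ij}(g_i-g_j)^2
\]
over all $\g$ that agree with $\f$ outside $I$. The auxiliary coordinates do not
occur in the second sum. They can be chosen to make the first term zero, since
their three matrices $\z\z^T$ span the symmetric $2\times2$ matrices. Each pair
$i<j$ with $\nu_{ij}>0$ has $i\in V_-$ and $j\notin I$. Minimizing over each
$g_i$ separately, we obtain
\[
L=\sum_{j<l}\ell_{jl}(\e_j-\e_l)(\e_j-\e_l)^T,\qquad
\ell_{jl}=\sum_{i\in V_-}\frac{\nu_{ij}\nu_{il}}{d_i}.
\]
The term $i=1$ shows that $\ell_{jl}>0$ for $j,l\in V_+$.

Now discard the auxiliary coordinates. We have
$(\e_j-\e_l)^T(J-W)(\e_j-\e_l)=2W_{jl}$, and $\nu_{jl}=0$ on edges. So
\eqref{eq:zero} gives
\[
0=\langle J-W,M\rangle=\sum_i\y_i^T(J-W)\y_i+2\sum_{j<l}\ell_{jl}W_{jl}.
\]
All terms are nonnegative, so all vanish. Thus $V_+$ is independent, and
Lemma~\ref{lem:MS} gives the tightness assertions. The reflection
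$\theta\mapsto\pi-\theta$ shows that $V_-$ is independent as well.
\end{proof}

\begin{claim}\label{cl:indep}
The set $V_-\cup V_+$ is independent.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:indep}]
Let $i\in V_-$. Both $i$ and $1$ lie in the tight set $U_1$, and they are
nonadjacent. Hence $W_{ij}=W_{1j}$ for $j\in U_1$. For $j\notin U_1$, we have
$W_{1j}=0$ and $x_{1j}\le0$. Since $BX$ is symmetric,
\[
0=(BX)_{i1}-(BX)_{1i}=\sum_{j\notin U_1}W_{ij}x_{ij}x_{1j}.
\]
No term is positive, and a neighbour of $i$ in $V_+$ would give a negative one.
\end{proof}

Put $\pi_j=x_{1j}x_{nj}$ and $U=N(1)\cup\{j:\pi_j>0\}$. By
Claim~\ref{cl:indep}, $U\subseteq V_0\cap U_1$. We show that $U$ contains an
edge. If not, then $U$ lies in one part of $G[U_1]$. As $N(1)\ne\varnothing$,
every vertex of $U$ is then adjacent to $1$. Since $\pi_j\ge0$ on $V_0$ and
$\pi_1<0$, this gives
\[
(BX)_{1n}=\sum_{j\in N(1)}W_{1j}\pi_j\ge\sum_j\pi_j^+>\sum_j\pi_j=(X^2)_{1n},
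\]
a contradiction.

Let $r$ be the common value of $c_G$ on the edges inside $V_0$. For $i\in V_-$,
the tight set $U_i$ contains $i$, $N(i)$ and $U$. So every edge at $i$ has
$c_G=r$. By symmetry, the same holds for the edges at $V_+$. Thus $c_G$ is
constant and $\omega(G)=r$. Give distinct colours to the at most $r$ parts of
$G[V_0]$. A vertex outside $V_0$ has neighbours in at most $r-1$ of these parts,
so by Claim~\ref{cl:indep} the colouring extends to an $r$-colouring of $G$.
\end{proof}

\section{Proof of Theorem \ref{thm:rank}}\label{sec:rank}

We first treat bounded clique number. Carath\'eodory's argument reduces the
graph to a weighted graph of bounded order, to which
Theorem~\ref{thm:weighted} applies in the limit.

\begin{lemma}\label{lem:bounded}
The conclusion of Theorem~\ref{thm:rank} holds for every sequence with
$e(G)\le m$, $\Phi_2(G)\ge R(G)-o(m)$ and $\omega(G)\le r$, where $r$ is fixed.
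\end{lemma}

\begin{proof}
Put $s=2r+1$ and add $2s$ isolated vertices to $G$. Let the columns of $Y$ be
orthonormal eigenvectors for the $s$ largest and the $s$ smallest eigenvalues of
$A$. For a vector $\mathbf t\ge0$, put $D=\operatorname{diag}(\mathbf t)$ and
$B_{\mathbf t}=D^{1/2}AD^{1/2}$. Consider the following at most $8s^2+3$
functions of $\mathbf t$: the entries of $Y^TDY$ and of $Y^TDADY$, and
\[
\tr B_{\mathbf t}^2,\qquad\tr B_{\mathbf t}^3,\qquad
\sum_{(i,j):\,a_{ij}=1}q_{ij}t_it_j .
\]
Each is a polynomial whose monomials are products over cliques of $G$. So each
is affine in the coordinates of any independent set when the other coordinates
are fixed.

Among the $\mathbf t\ge0$ at which all these functions take the same values as
at $\one$, choose one with minimal support. The support has no independent set
of size $8s^2+4$. Otherwise we could move along a line that changes only these
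coordinates and preserves all the functions, until a coordinate became zero. By
Ramsey's theorem, the support has bounded size.

Restrict $B_{\mathbf t}$ to the support. Along a subsequence,
$B_{\mathbf t}/\sqrt m$ converges to a weight matrix $B$, and the limits
\[
\alpha_j=\lim\lambda_j(A)/\sqrt m,\qquad
\gamma_j=\lim\lambda_j(-A)/\sqrt m\qquad(1\le j\le s)
\]
and $\lim R(G)/m$ exist. Put $\alpha_j'=\lambda_j(B)$ and
$\gamma_j'=\lambda_j(-B)$. The columns of $D^{1/2}Y$ are orthonormal, and they
compress $B_{\mathbf t}$ to $Y^TAY$. Interlacing gives
$0\le\alpha_j\le\alpha_j'$ and $0\le\gamma_j\le\gamma_j'$. As $G_B$ is a
subgraph of $G$, the last preserved function gives
\[
\Phi_2(B)\le R(B)\le\lim R(G)/m\le\alpha_1^2+\alpha_2^2\le\Phi_2(B).
\]
Hence $\alpha_1=\alpha_1'$, $\alpha_2=\alpha_2'$, and $B$ attains equality.

By Theorem~\ref{thm:weighted} and Lemma~\ref{lem:balanced}, $B$ has at most two
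positive eigenvalues and rank at most $2r$. So $\alpha_3=\gamma_s=0$. Apart from
the two largest and the $s$ smallest, all eigenvalues of $A$ are therefore
$o(\sqrt m)$, and their cubes sum to $o(m^{3/2})$. Now
$\tr A^3=\tr B_{\mathbf t}^3$ yields $\sum\gamma_j^3=\sum\gamma_j'^{\,3}$, so
$\gamma_j=\gamma_j'$ for all $j$. Finally, $\tr A^2=\tr B_{\mathbf t}^2$ shows
that the squares of the remaining eigenvalues of $A$ sum to $o(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We use induction on $k$. If $k=0$, then $e(G)\le R(G)=o(m)$, and the zero matrix
will do. Let $k\ge1$ and $X=P_k(A)$. By Lemma~\ref{lem:first}, with $\tau\to0$
slowly, there are positive numbers $\delta\to0$ such that
\[
\sum_i\sum_{j\in N(i)}|x_{ij}-q_{ij}|\le\delta^2m .
\]
Delete every edge with $|x_{ij}-q_{ij}|>\delta$, and every edge at a vertex $i$
that violates
\begin{equation}\label{eq:good}
\sum_{j\in N(i)}|x_{ij}-q_{ij}|\le\delta|N(i)| .
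\end{equation}
This removes at most $2\delta m$ edges. The remaining graph $G^*$ satisfies
$\Phi_2(G^*)\ge R(G^*)-o(m)$. If $\omega(G^*)$ is bounded along a subsequence,
we are done by Lemma~\ref{lem:bounded}. So assume that $G^*$ has a clique $C$
with $|C|\to\infty$. Below, $N(i)$, $c_G$ and $q_{ij}$ still refer to $G$.

\begin{claim}\label{cl:pivot}
There is a vertex $i\in C$ such that $\f=X\e_i$, $U=N(i)$ and $d=|U|$ satisfy
$x_{ii}=1+o(1)$ and $\|\f-\one_U\|^2=o(d)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:pivot}]
We have $x_{ij}=1+o(1)$ uniformly for distinct $i,j\in C$. So the planar Gram
vectors of $C$ lie in an acute sector, bounded by those of two vertices
$u,v\in C$. For every other $i\in C$, the inequality
$\cos(\phi+\psi)\le\cos\phi\cos\psi$ gives $x_{ii}x_{uv}\le x_{iu}x_{iv}$.
Together with $x_{ii}x_{jj}\ge x_{ij}^2$, this shows that $x_{ii}=1+o(1)$
uniformly on $C\setminus\{u,v\}$.

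The columns of $X$ lie in a plane. By the pigeonhole principle, there is a set
$C'\subseteq C\setminus\{u,v\}$ of size $t\to\infty$ whose normalized columns
are all within $o(1)$ of one unit vector $\g$. For $i\in C'$, let
$S_i=\{j\in N(i):c_G(ij)\le\sqrt t\}$. A vertex of $S_i$ has fewer than
$\sqrt t$ neighbours in $C'$. So each vertex lies in at most $\sqrt t$ of these
sets, and some $i\in C'$ has $\sum_{j\in S_i}g_j^2\le t^{-1/2}$. For this $i$,
we have $\sum_{j\in S_i}x_{ij}^2=o(\|\f\|^2)$.

From $X^2=AX$ and \eqref{eq:good}, we get
$\|\f\|^2=\sum_{j\in U}x_{ij}\le(1+\delta)d$. Therefore
\[
\tfrac12|S_i|\le\sum_{j\in S_i}q_{ij}\le\delta d+\sum_{j\in S_i}x_{ij}=o(d).
\]
Since $q_{ij}=1-o(1)$ on $U\setminus S_i$, \eqref{eq:good} now gives
$\|\f\|^2=(1+o(1))d$. Finally, $\|\f-\one_U\|^2=d-\|\f\|^2=o(d)$.
\end{proof}

After passing to a subsequence, one of two cases occurs.

\medskip\noindent\textbf{Case 1.} \textit{$d=o(\sqrt m)$.}

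Since $X^2\succeq\lambda_k^+X$, we have
$\lambda_k^+\le\|\f\|^2/x_{ii}=o(\sqrt m)$. Hence
$\Phi_{k-1}(G)\ge R(G)-o(m)$, and the induction hypothesis applies.

\medskip\noindent\textbf{Case 2.} \textit{$d=\Omega(\sqrt m)$.}

We have $\f^TA\f=(X^3)_{ii}\ge\|\f\|^4/x_{ii}=(1+o(1))d^2$. As $\|A\|=O(d)$,
Claim~\ref{cl:pivot} gives $2e(G[U])=(1-o(1))d^2$. In particular,
$d=O(\sqrt m)$. Let $G'$ be obtained from $G$ by deleting the edges inside $U$,
and let $A'=A(G')$. Then
\begin{equation}\label{eq:peel}
\|A-A'-\f\f^T/x_{ii}\|=o(\sqrt m).
\end{equation}
The matrix $X'=X-\f\f^T/x_{ii}$ is positive semidefinite of rank at most $k-1$.
By \eqref{eq:var} and \eqref{eq:peel},
\[
2e(G')-\Phi_{k-1}(G')\le\|A'-X'\|^2=\|A-X\|^2+o(m)
\le\sum_{e\in E(G)}\frac2{c_G(e)}+o(m).
\]
The edges of $G'$ contribute at most $2e(G')-R(G')$ to the last sum. The edges
inside $U$ contribute at most
\[
2e(G[U])-R(G[U])\le2e(G[U])-\lambda_1^2(G[U])=o(m).
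\]
Thus $\Phi_{k-1}(G')\ge R(G')-o(m)$. Apply the induction hypothesis to $G'$ and
use \eqref{eq:peel}.
\end{proof}

\section{A counterexample to Conjecture \ref{conj:ELW}}

\begin{theorem}\label{thm:ELW}
There is a $k_0$ such that, for all integers $r\ge k\ge k_0$, some connected
graph $G$ with $\omega(G)=r$ satisfies
\[
\Phi_k(G)\ge2\left(1-\frac1{r+10^{-5}k^{2/3}}\right)e(G).
\]
In particular, Conjecture~\ref{conj:ELW} fails for every clique number
$r\ge k_0$, already for the $k_0$ largest eigenvalues.
\end{theorem}

We start from an affine polar graph, whose negative eigenvalues carry almost all
of its Frobenius norm; see \cite{EL} for other graphs with this asymmetry. We
then destroy its large independent sets by overlaying randomly permuted copies.
This device and the counting argument are those of Alon and R\"odl \cite{AR}.

\begin{lemma}\label{lem:overlay}
For every sufficiently large prime $p$, there are a graph $G_0$ on $p^4$
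vertices and a matrix $Y\succeq0$ of rank less than $9p^3$ such that
\[
\omega(G_0)=O(p\log p)\qquad\text{and}\qquad\|J-A(G_0)+Y\|^2\le1000p^6 .
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a quadratic nonresidue modulo $p$. On $\mathbb F_p^4$, put
$Q(x)=x_1^2+x_2^2+x_3^2+\gamma x_4^2$, and define $Q^*$ in the same way with
$\gamma^{-1}$. Let $F$ be the $0$--$1$ matrix with $F_{xy}=1$ exactly when
$Q(x-y)=0$. Its diagonal entries are $1$. For a nontrivial additive character
$\psi$ and $t\ne0$, the evaluation of quadratic Gauss sums gives
\[
\sum_x\psi(tQ(x)+\xi\cdot x)=-p^2\psi(-Q^*(\xi)/(4t)).
\]
Averaging over all $t\in\mathbb F_p$, we find that the eigenvalue of $F$ on the
character $\xi$ is $p^3\one_{\xi=0}+p-p^2\one_{Q^*(\xi)=0}$. Hence
\begin{equation}\label{eq:F}
F=p^{-1}J+pI-p^2\Pi,
\end{equation}
where $\Pi$ is a real orthogonal projection. The rank of $\Pi$ (by taking
traces) and the row sums of $F$ both equal $p^3-p^2+p$.

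For a set $U$, let $U'$ consist of the $x\in U$ with
$\sum_{y\in U}F_{xy}<|U|/(2p)$. By \eqref{eq:F}, the operator norm of
$F-p^{-1}J$ is at most $p^2$. So $|U'||U|/(2p)\le p^2\sqrt{|U'||U|}$, and hence
$|U'|\le2p^3$.

Put $N=p^4$ and $h=\lceil9p\ln p\rceil$. Call a sequence
$x^{(1)},\dots,x^{(2h)}$ \emph{free} if $F$ vanishes on each pair of its terms.
In a free sequence, $x^{(i)}$ lies in the set $U_i$ of all $y$ with
$F_{x^{(j)}y}=0$ for every $j<i$. If $x^{(i)}\notin U_i'$, then
$|U_{i+1}|\le(1-1/(2p))|U_i|$. This can happen at most $8p\ln p+1\le h$ times.
So the number of free sequences is at most
\[
2^{2h}N^h(2p^3)^h=N^{2h}(8/p)^h .
\]
There are at least $(N/2)^{2h}$ sequences of $2h$ distinct points. A random one
is therefore free with probability at most $(32/p)^h$.

Conjugate $F$ and $\Pi$ by nine independent uniformly random permutations,
obtaining $F_i$ and $\Pi_i$. Let $F_*$ be the entrywise maximum of the $F_i$,
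and define $G_0$ by $A(G_0)=J-F_*$. A clique of $G_0$ is free for every $F_i$,
so
\[
\Pr\bigl(\omega(G_0)\ge2h\bigr)\le N^{2h}(32/p)^{9h}=(32^9/p)^h=o(1).
\]

Let $E=\sum_iF_i-F_*$. Its diagonal entries are $8$. If exactly $\mu$ of the
$F_i$ have a $1$ in a given off-diagonal position, then the square of that entry
of $E$ is at most $\mu(\mu-1)$. This quantity has expectation at most $72/p^2$.
Hence $\mathbb E\|E\|^2\le72p^6+64p^4\le73p^6$, and $\|E\|\le13p^3$ with
probability at least $1/2$.

Fix permutations with $\omega(G_0)<2h$ and $\|E\|\le13p^3$, and put
$Y=p^2\sum_i\Pi_i$. By \eqref{eq:F},
\[
\|F_*+Y\|=\|9p^{-1}J+9pI-E\|\le9p^3+9p^3+13p^3=31p^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ELW}]
By Bertrand's postulate, there is a prime $p$ with $9p^3\le k<72p^3$. Take $G_0$
and $Y$ from Lemma~\ref{lem:overlay}, and put
\[
b=1000p^2,\qquad\beta=p^4/b=p^2/1000,\qquad t=r-\omega(G_0).
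\]
For large $k$ we have $t\ge\beta\ge1$. Let $G$ be the join of $G_0$ with the
complete $t$-partite graph whose parts have size $b$. Then $G$ is connected,
$\omega(G)=r$, and
\[
2e(G)\ge t(t-1)b^2+2tbp^4=b^2t(t-1+2\beta).
\]

Extend $Y$ by zeros to $V(G)$ and put $X=J+Y$. This matrix is positive
semidefinite of rank at most $k$. The matrix $X-A(G)$ is block diagonal, with
one block $J-A(G_0)+Y$ and $t$ all-ones blocks of order $b$. By \eqref{eq:var},
\[
2e(G)-\Phi_k(G)\le1000p^6+tb^2=b^2(t+\beta).
\]
It remains to note that, for large $k$,
\[
\frac{2e(G)}{b^2(t+\beta)}\ge t+\frac{t(\beta-1)}{t+\beta}
\ge r-\omega(G_0)+\frac{\beta-1}2\ge r+\frac{p^2}{3000}\ge r+10^{-5}k^{2/3}.
\qedhere
\]
\end{proof}

Our value of $k_0$ is very large. We do not know whether
$\Phi_3(G)\le2(1-1/\omega(G))e(G)$ holds for all graphs with $\omega(G)\ge3$.

\begin{thebibliography}{99}\small

\bibitem{AR} N. Alon, V. R\"odl, Sharp bounds for some multicolor Ramsey
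numbers, \emph{Combinatorica} 25 (2005) 125--141.

\bibitem{BN} B. Bollob\'as, V. Nikiforov, Cliques and the spectral radius,
\emph{J. Combin. Theory Ser. B} 97 (2007) 859--865.

\bibitem{Bra} D. Brada\v c, A generalization of Tur\'an's theorem, preprint,
2022.

\bibitem{CLSTZ} G. Coutinho, Y. Liu, T. J. Spier, Q. Tang, S. Zhang, A proof of
the Bollob\'as--Nikiforov conjecture in Lean, research note and formalization,
2026, \url{https://github.com/shengtongz/BN}.

\bibitem{DRVW} A. Deshpande, L. Rademacher, S. Vempala, G. Wang, Matrix
approximation and projective clustering via volume sampling, \emph{Theory
Comput.} 2 (2006) 225--247.

\bibitem{EL} C. Elphick, W. Linz, Symmetry and asymmetry between positive and
negative square energies of graphs, \emph{Electron. J. Linear Algebra} 40
(2024).

\bibitem{ELW} C. Elphick, W. Linz, P. Wocjan, Two conjectured strengthenings of
Tur\'an's theorem, \emph{Linear Algebra Appl.} 684 (2024) 23--36.

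\bibitem{Gia} P. Giacomelli, The Bollob\'as--Nikiforov inequality for complete
multipartite graphs, with remarks on the $K_4$-free case, arXiv:2603.26379.

\bibitem{KKP} M. R. Kannan, H. Kumar, S. Pragada, Localization of spectral
Tur\'an-type theorems, arXiv:2512.01409.

\bibitem{Kar} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University
Press, 1968.

\bibitem{KP} H. Kumar, S. Pragada, Bollob\'as--Nikiforov conjecture for graphs
with not so many triangles, arXiv:2407.19341.

\bibitem{LLZ} Y. Li, H. Liu, S. Zhang, An edge-spectral
Erd\H os--Stone--Simonovits theorem and its stability, arXiv:2508.15271.

\bibitem{LNW} H. Lin, B. Ning, B. Wu, Eigenvalues and triangles in graphs,
\emph{Combin. Probab. Comput.} 30 (2021) 258--270.

\bibitem{LN} L. Liu, B. Ning, Local properties of the spectral radius and Perron
vector in graphs, \emph{J. Combin. Theory Ser. B} (2026).

\bibitem{LN2} L. Liu, B. Ning, A new spectral Tur\'an theorem for weighted
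graphs and consequences, arXiv:2510.26410.

\bibitem{LTZ} Y. Liu, Q. Tang, S. Zhang, A positive square-energy strengthening
of Tur\'an's theorem, arXiv:2607.18044.

\bibitem{MT} D. Malec, C. Tompkins, Localized versions of extremal problems,
arXiv:2205.12246.

\bibitem{Nik} V. Nikiforov, Some inequalities for the largest eigenvalue of a
graph, \emph{Combin. Probab. Comput.} 11 (2002) 179--189.

\bibitem{Sha} Shaik, 2026. The result is quoted here from
\cite[Theorem 1.3]{ZY}.

\bibitem{ZY} C. Zhang, X. Yuan, A characterization of equality in the
edge-localized Bollob\'as--Nikiforov inequality, arXiv:2610.36912.

\bibitem{Zha} S. Zhang, On the first two eigenvalues of regular graphs,
\emph{Linear Algebra Appl.} 686 (2024) 102--110.

\end{thebibliography}

\end{document}
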